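\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,amsmath,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\L{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathfrak{A}}

\title{Triple linking numbers by counting link Floer generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula of Gorsky, Lidman, Liu and Moore for the Milnor triple linking number in terms of the link Floer complex. Each summand in their formula is shown to be the Euler characteristic of a single finite-dimensional quotient of the complex, and is computed by counting monomials.
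\end{abstract}

\maketitle

\section{Introduction}

A three-component link $\L$ is \emph{algebraically split} if its pairwise linking numbers vanish. Such a link has an integer-valued triple linking number $\mu_{123}(\L)$, defined by Milnor \cite{Milnor54, Milnor57}. The square of this number is the lowest-order coefficient of the Conway polynomial, by a theorem of Cochran \cite{Cochran}. Traldi \cite{Traldi} and Levine \cite{Levine} gave more general formulas, which apply also to the multivariable Alexander polynomial.

Ozsv\'ath, Stipsicz and Szab\'o asked how Milnor's invariants constrain link Floer homology \cite[Problem 17.2.7]{Grid}. Gorsky, Liu and Moore expressed the Sato-Levine invariant of a two-component L--space link through its $h$-function \cite{GLM}. For three components, Gorsky, Lidman, Liu and Moore proved the following formula. It is the first theorem of \cite{GLLM}, in the explicit form given there as Corollary 3.10.

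\begin{theorem}[\cite{GLLM}]\label{thm:main}
Let $\L$ be an algebraically split link with three components. Then $h'-\chi'$ is finitely supported, and
\[
\mu_{123}(\L)^2=\pm\sum_{\bm{s}\in\Z^3}\bigl(\chi'(\bm{s})-h'(\bm{s})\bigr).
\]
In particular, $|\mu_{123}(\L)|$ is given by an explicit formula in terms of $CFL^-(\L)$.
\end{theorem}

The functions $h'$ and $\chi'$ are alternating sums over the sublinks of $\L$. They record, respectively, the free and the torsion parts of the homology of the filtration levels of $CFL^-(\L)$; see Definition \ref{def:hchi}.

The proof in \cite{GLLM} studies these two functions separately. It shows that each is symmetric, using conjugation symmetry for large surgeries, and hence finitely supported. It then shows that their difference satisfies the same recursion as the coefficients of a quotient of the Alexander polynomial, which is a polynomial by the Torres conditions \cite{Torres}. Finally it passes to the Conway polynomial and applies Cochran's theorem.

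We observe that the difference can be written down directly. Let $M(x)$ and $A_i(x)$ be the Maslov and Alexander gradings of a generator $x$ of $CFL^-(\L)$.

\begin{theorem}\label{thm:count}
Let $\L$ be an algebraically split link with three components. For every $\bm{s}\in\Z^3$,
\[
h'(\bm{s})-\chi'(\bm{s})=\sum_x(-1)^{M(x)}\prod_{i=1}^3\max\bigl(A_i(x)-s_i,\,0\bigr).
\]
\end{theorem}

Both sides are the Euler characteristic of one finite-dimensional quotient complex. With this identity in hand, no symmetry lemmas, support lemmas or recursions are needed. What remains is the leading term of the Alexander polynomial, which we compute from a $2\times2$ determinant. Thus we use neither the Conway polynomial, nor Cochran's theorem, nor the Torres conditions, nor any result of \cite{GLLM}. The proof of Theorem \ref{thm:main} relies only on the foundational facts listed in Section \ref{sec:background}.

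For L--space links there is no torsion, and Theorem \ref{thm:count} is a form of the inversion formula of Gorsky and N\'emethi \cite{GN}; see also \cite[Section 3.3]{BG}. Its one-component analogue is the familiar description of the torsion coefficients of a knot as Euler characteristics (compare \cite{Ras}). The point here is that inclusion-exclusion on the chain level accounts for the torsion at no extra cost. The leading term computation, Proposition \ref{prop:leading}, is not new: its proof is the method of Traldi \cite{Traldi} and Levine \cite{Levine}, cut down to the case we need.

The formula of \cite[Theorem 1.3]{GLLM} for Brunnian L--space links follows at once.

\begin{corollary}[\cite{GLLM}]\label{cor:brunnian}
If $\L$ is a Brunnian L--space link with three components, then $\mu_{123}(\L)^2=\sum_{\bm{s}}h(\bm{s})$.
\end{corollary}

We do not revisit the detection and $d$-invariant results of \cite{GLLM}.

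\subsection*{Organization} Section \ref{sec:background} contains the definitions and the facts that we quote. In Section \ref{sec:proof} we prove Theorem \ref{thm:count}, compute the determinant, and deduce Theorem \ref{thm:main} and Corollary \ref{cor:brunnian}.

\section{Background}\label{sec:background}

From now on $\L=L_1\cup L_2\cup L_3\subset S^3$ is oriented and algebraically split, and $\L_I$ is the sublink indexed by $I\subseteq\{1,2,3\}$. Floer complexes have coefficients in $\F=\Z_2$. We put $u_i=t_i-1$ and $\bm{t}^{\bm{s}}=t_1^{s_1}t_2^{s_2}t_3^{s_3}$, and write $\doteq$ for equality up to a factor $\pm\bm{t}^{\bm{s}}$.

\subsection{The link Floer complex}

The complex $C=CFL^-(\L)$ of \cite{OS} is free over $\F[U_1,U_2,U_3]$ on finitely many generators $x$, with gradings $M(x)\in\Z$ and $\bm{A}(x)\in\Z^3$. It therefore has an $\F$-basis of \emph{monomials} $U_1^{a_1}U_2^{a_2}U_3^{a_3}x$ with $a_i\ge0$. Such a monomial has degree $M(x)-2(a_1+a_2+a_3)$, and its $i$-th filtration level is $A_i(x)-a_i$. The differential does not raise any filtration level. We have $H_*(C)\cong\F[U]$, with generator in degree $0$ and with each $U_i$ acting as $U$. The graded Euler characteristic of the generators is given by the multivariable Alexander polynomial $\Delta_\L$ \cite[Equation (1)]{OS}:
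\begin{equation}\label{eq:euler}
\sum_x(-1)^{M(x)}\bm{t}^{\bm{A}(x)}\doteq u_1u_2u_3\,\Delta_\L .
\end{equation}

\subsection{The functions $h'$ and $\chi'$}

Fix $\bm{s}\in\Z^3$. Let $K_i\subset C$ be the subcomplex spanned by the monomials whose $i$-th level is at most $s_i$. Put $K_I=\bigcap_{i\in I}K_i$ and $K_\emptyset=C$. Up to graded homotopy equivalence, $K_I$ is the generalized Floer complex $\A^-(\L_I,\bm{s}_I)$ of the sublink. All the $U_i$ induce the same map $U$ on its homology, and
\begin{equation}\label{eq:split}
H_*(K_I)\cong\F[U]\oplus T_I(\bm{s}),
\end{equation}
where $T_I(\bm{s})$ is a finite-dimensional torsion module. See \cite[Sections 3.1 and 3.2]{BG} for these facts, which come from \cite{OS, MO}. The degree of the generator of the free summand is denoted $-2H_I(\bm{s})$. Note that $H_\emptyset=0$ and $T_\emptyset=0$.

\begin{definition}[\cite{GLLM}]\label{def:hchi}
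Let $H_O(s)=\max(-s,0)$ be the $H$-function of the unknot. Put $h_I(\bm{s})=H_I(\bm{s})-\sum_{i\in I}H_O(s_i)$ and $h=h_{\{1,2,3\}}$. Define
\[
h'(\bm{s})=\sum_I(-1)^{3-|I|}h_I(\bm{s}),\qquad
\chi'(\bm{s})=\sum_I(-1)^{3-|I|}\chi\bigl(T_I(\bm{s})\bigr).
\]
\end{definition}

The terms $H_O(s_i)$ cancel in $h'$, because $\sum_{I\ni i}(-1)^{|I|}=0$. Hence
\begin{equation}\label{eq:diff}
h'(\bm{s})-\chi'(\bm{s})=\sum_{I\ne\emptyset}(-1)^{|I|-1}\Bigl(H_I(\bm{s})-\chi\bigl(T_I(\bm{s})\bigr)\Bigr).
\end{equation}

\subsection{Milnor invariants and the Alexander polynomial}

Let $G$ be the link group, with meridians $m_k$ and preferred longitudes $\lambda_k$. Subscripts on a group denote its lower central series, so $G_2=[G,G]$ and $G_3=[G,G_2]$. Let $w_k$ be a word in $m_1,m_2,m_3$ that represents $\lambda_k$ in $G/G_3$. Since the linking numbers vanish, the Magnus expansion $m_i\mapsto1+X_i$ takes the form
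\begin{equation}\label{eq:magnus}
w_k\longmapsto1+\sum_{i,j}\mu_{ijk}X_iX_j+\cdots .
\end{equation}
This defines the integers $\mu_{ijk}$. They are independent of the choices and alternating in $i,j,k$ \cite[Theorems 5 and 6]{Milnor57}.

Write $g\mapsto\bm{t}^g$ for the abelianization $m_i\mapsto t_i$. Given a presentation of $G$, let $\partial w$ be the row vector of abelianized Fox derivatives of a word $w$. It satisfies
\begin{equation}\label{eq:fox}
\partial(vw)=\partial v+\bm{t}^v\partial w,\qquad\text{and hence}\qquad
\partial[v,w]=(\bm{t}^v-1)\partial w-(\bm{t}^w-1)\partial v,
\end{equation}
where $[v,w]=vwv^{-1}w^{-1}$. We use the standard rule for computing $\Delta_\L$ \cite{Fox}. Suppose the presentation has one more generator than it has relators, and $m_3$ is a generator. Form the matrix whose rows are the derivatives of the relators, and delete the column of $m_3$. The resulting determinant is $\doteq u_3\Delta_\L$.

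\section{Milnor invariants and the link Floer complex}\label{sec:proof}

\subsection{The invariant $h'-\chi'$}

For a subcomplex $K\subset C$ such that $H_*(C/K)$ is finite-dimensional, put $e(K)=\chi(H_*(C/K))$.

\begin{proof}[Proof of Theorem \ref{thm:count}]
For large $N$ we have $(U_1U_2U_3)^NC\subset K_I$, so the map $H_*(K_I)\to H_*(C)=\F[U]$ is nonzero. It kills the torsion in \eqref{eq:split}. It preserves degrees, so it sends the generator of the free summand to $U^{H_I(\bm{s})}$. Its kernel is therefore $T_I(\bm{s})$, and its cokernel has dimension $H_I(\bm{s})$ and lies in even degrees. The long exact sequence of the pair $(C,K_I)$ gives
\begin{equation}\label{eq:e}
e(K_I)=H_I(\bm{s})-\chi\bigl(T_I(\bm{s})\bigr).
\end{equation}

For any two subcomplexes $K,K'$ there is a short exact sequence
\[
0\to C/(K\cap K')\to C/K\oplus C/K'\to C/(K+K')\to0 .
\]
So if $e$ is defined on $K$, $K'$ and $K\cap K'$, then it is defined on $K+K'$, and $e(K+K')=e(K)+e(K')-e(K\cap K')$. The $K_i$ are spanned by subsets of one basis, so their sums and intersections behave like unions and intersections of sets. Inclusion-exclusion, together with \eqref{eq:diff} and \eqref{eq:e}, now gives
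\[
e(K_1+K_2+K_3)=\sum_{I\neq\emptyset}(-1)^{|I|-1}e(K_I)=h'(\bm{s})-\chi'(\bm{s}).
\]
The quotient $C/(K_1+K_2+K_3)$ has a basis consisting of the monomials $U_1^{a_1}U_2^{a_2}U_3^{a_3}x$ with $0\le a_i<A_i(x)-s_i$ for all $i$. It is finite-dimensional, so its Euler characteristic can be computed from this basis. Each generator $x$ contributes $\prod_i\max(A_i(x)-s_i,0)$ monomials, all of the same parity as $M(x)$.
\end{proof}

\subsection{The triple linking number}

\begin{proposition}\label{prop:leading}
We have $\Delta_\L\doteq u_1u_2u_3f$ for a Laurent polynomial $f$ with $f(1,1,1)=\pm\mu_{123}^2$.
\end{proposition}

\begin{proof}
Join $L_1$ and $L_2$ to $L_3$ by two disjoint arcs. Let $Y$ be the exterior of the resulting graph, and let $\pi=\pi_1(Y)$. Since $\partial Y$ is connected of genus three, $Y$ has a two-dimensional spine of Euler characteristic $-2$. After adjoining the meridians as generators, we get a presentation
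\[
\pi=\langle m_1,m_2,m_3,y_1,\dots,y_p\mid r_1,\dots,r_p\rangle .
\]
The exterior of $\L$ is obtained from $Y$ by attaching two-handles along the meridians of the two arcs. These curves bound punctured tori around $L_1$ and $L_2$. So $G$ is presented by adding the two relators $[m_1,\lambda_1]$ and $[m_2,\lambda_2]$. In particular, $m_1,m_2,m_3$ form a basis of $H_1(Y)$.

We work in the ring $R=\Z[[u_1,u_2,u_3]]$, with ideal $J=(u_1,u_2,u_3)$. Write $\partial=(\partial_m,\partial_y)$, and let $P$ and $Q$ be the matrices with rows $\partial_yr_a$ and $\partial_mr_a$, respectively. Modulo $J$, the matrix $P$ presents $H_1(Y)/\langle m_1,m_2,m_3\rangle=0$. Hence $\det P\equiv\pm1\pmod J$, and $P$ is invertible over $R$. Define
\[
D(w)=\partial_mw-(\partial_yw)P^{-1}Q\in R^3 .
\]
The map $D$ obeys the rules \eqref{eq:fox} and vanishes on the $r_a$, so it is well defined on $\pi$. Since $\bm{t}^{\lambda_k}=1$, we have $\partial[m_k,\lambda_k]=u_k\,\partial\lambda_k$. Clearing the $y$-columns of these two rows by row operations, we find
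\begin{equation}\label{eq:det}
u_3\Delta_\L\doteq\det P\cdot u_1u_2\det
\begin{pmatrix}D_1(\lambda_1)&D_2(\lambda_1)\\ D_1(\lambda_2)&D_2(\lambda_2)\end{pmatrix},
\end{equation}
where $D_j$ is the $j$-th coordinate of $D$.

We compute the entries modulo $J^2$. By \eqref{eq:fox}, $D(\pi_2)\subset JR^3$, and then $D(\pi_3)\subset J^2R^3$. The meridians generate $H_1(Y)$, so they generate the nilpotent group $\pi/\pi_3$. Thus $\lambda_k\in w_k\pi_3$ for some word $w_k$ in the meridians, and $D(\lambda_k)\equiv\partial_mw_k\pmod{J^2}$. Comparing \eqref{eq:magnus} with Fox's identity $w-1=\sum_j\frac{\partial w}{\partial m_j}(m_j-1)$ gives
\[
D_j(\lambda_k)\equiv\sum_i\mu_{ijk}u_i\pmod{J^2}.
\]
As $\mu_{ijk}$ is alternating, the matrix in \eqref{eq:det} is congruent modulo $J^2$ to
\[
\begin{pmatrix}0&-\mu_{123}u_3\\ \mu_{123}u_3&0\end{pmatrix}.
\]
Therefore $u_3\Delta_\L\doteq u_1u_2\,g$ for some $g\in R$ with $g\equiv\pm\mu_{123}^2u_3^2\pmod{J^3}$.

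It follows that $\Delta_\L$ vanishes at $t_1=1$. The numbering of the components is arbitrary, so $\Delta_\L$ vanishes at $t_i=1$ for each $i$. Hence $\Delta_\L\doteq u_1u_2u_3f$ for a Laurent polynomial $f$. Then $u_3^2f\doteq g$, and comparing terms of degree two gives $f(1,1,1)=\pm\mu_{123}^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We work with Laurent series in $t_1,t_2,t_3$ whose exponents are bounded above; these form an integral domain. For $a\in\Z$,
\[
(t-1)^2\sum_{s\in\Z}\max(a-s,0)\,t^s=t^{a+1}.
\]
Applying Theorem \ref{thm:count}, then \eqref{eq:euler} and Proposition \ref{prop:leading}, we obtain
\[
(u_1u_2u_3)^2\sum_{\bm{s}}\bigl(h'(\bm{s})-\chi'(\bm{s})\bigr)\bm{t}^{\bm{s}}
=t_1t_2t_3\sum_x(-1)^{M(x)}\bm{t}^{\bm{A}(x)}
\doteq(u_1u_2u_3)^2f .
\]
So $\sum_{\bm{s}}(h'(\bm{s})-\chi'(\bm{s}))\bm{t}^{\bm{s}}\doteq f$. This is a Laurent polynomial, so $h'-\chi'$ is finitely supported. Setting $t_1=t_2=t_3=1$ gives the formula.
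\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:brunnian}]
Sublinks of L--space links are L--space links, and the homology of $\A^-$ is torsion-free for such links \cite{Liu}. Hence $\chi'=0$. The proper sublinks of $\L$ are unlinks, so $h_I=0$ for $I\neq\{1,2,3\}$, and $h'=h$. Finally, $h\ge0$ for every algebraically split link \cite[Corollary 2.17]{GLM}, which determines the sign in Theorem \ref{thm:main}.
\end{proof}

\begin{example}
The Borromean rings have $\Delta_\L\doteq u_1u_2u_3$, so $f\doteq1$. Thus $h'-\chi'$ equals $\pm1$ at one lattice point and vanishes elsewhere, in agreement with $|\mu_{123}|=1$.
\end{example}

\end{document}
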